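\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{opm}[thm]{Open Problem}
\newcommand{\pv}[1]{\mathsf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\tr}[2]{\xrightarrow{\,#1\,|\,#2\,}}

\begin{document}
\title[Krohn--Rhodes complexity pseudovarieties]{The membership problem and the rank of the Krohn--Rhodes complexity pseudovarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Krohn--Rhodes complexity of a finite monoid is PSPACE-hard to compute from its multiplication table. For each fixed $n\ge2$, it is already PSPACE-hard to tell complexity $1$ from complexity $n$. For all $k$ and $n$, we construct a monoid of complexity $n$ whose $k$-generated submonoids have complexity at most $1$. We also prove that separation by star-free languages is PSPACE-complete.
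\end{abstract}
\maketitle

\section{Introduction}

A class of finite monoids that contains all divisors and all finite direct products of its members is called a pseudovariety. We consider two questions about a pseudovariety $\pv V$. The first is the cost of its \emph{membership problem}, whose input is a multiplication table. The second is whether $\pv V$ has \emph{finite rank}, that is, whether there is an integer $k$ such that a finite monoid lies in $\pv V$ as soon as its $k$-generated submonoids do. A finite basis of pseudoidentities in the sense of Reiterman~\cite{Rei} would provide such an integer.

Let $\pv A$, $\pv G$, $\pv{Ab}$ and $\pv{Sl}$ stand for the pseudovarieties of aperiodic monoids, groups, Abelian groups and semilattices, and put
\[
\pv C_0=\pv A,\qquad \pv C_{n+1}=\pv C_n*\pv G*\pv A .
\]
By the theorem of Krohn and Rhodes~\cite{KR65}, every finite monoid $M$ lies in some $\pv C_n$. The least such $n$ is the \emph{complexity} $c(M)$ of $M$ \cite{KR68}.

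Computing $c(M)$ has been a central problem of finite semigroup theory since the 1960s; see \cite[Chapter~4]{RS09}. Rhodes and Tilson~\cite{RT} obtained computable lower bounds for $c(M)$, and Tilson~\cite{Til73} determined it for semigroups with two nonzero $\J$-classes. Building on a bound of Henckell, Rhodes and Steinberg~\cite{HRS}, Margolis, Rhodes and Schilling~\cite{MRS} have given a decision procedure for the general case. This leaves the question of whether complexity can be computed efficiently. Membership in $\pv A$ and in $\pv A*\pv G$ can be tested in polynomial time. If a monoid is given by generating transformations, even aperiodicity is PSPACE-complete~\cite{CH}, but such a monoid may be exponentially larger than its description. For multiplication tables, we know of no previous hardness result for any of the pseudovarieties $\pv C_n$.

On the side of rank, Rhodes and Steinberg~\cite{RS05} constructed, for all $k,n\ge1$, a monoid of complexity $n+1$ whose $k$-generated submonoids have complexity at most $n$. They also proved that $\pv C_n$ is not local for $n\ge1$ \cite{RS06}. The first of these results leaves room for the $k$-generated submonoids to determine complexity up to a bounded error.

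In this paper, we show that complexity cannot be computed in polynomial time unless $\mathrm P=\mathrm{PSPACE}$, and that it cannot even be approximated within a constant factor under the same proviso. More precisely, let
\[
\pv L=\pv{Sl}*\pv{Ab}*\pv A\subseteq\pv C_1 .
\]
For every fixed $n\ge2$, it is PSPACE-hard to distinguish the members of $\pv L$ from the monoids of complexity $n$ (Theorem~\ref{thm:hard}). Moreover, for every $k$ there is a monoid of complexity $n$ whose $k$-generated submonoids lie in $\pv L$ (Theorem~\ref{thm:rank}). Thus, every pseudovariety between $\pv L$ and some $\pv C_n$ has a PSPACE-hard membership problem and infinite rank. We also strengthen the non-locality theorem by showing that the global of $\pv C_n$ has infinite vertex rank for $n\ge1$ (Theorem~\ref{thm:vertex}).

Our starting point is the method by which Almeida and Shahzamanian \cite[Section~6]{AS} proved that the pseudovariety of Neumann--Taylor semigroups has infinite rank. They adjoin partial bijections to a Brandt semigroup, acting on states with two coordinates. On one coordinate, any product of two generators has rank at most one, so the generators cannot be recovered from other elements. On the other coordinate, the generators move along a cycle that cannot be traversed without them. We put an arbitrary automaton in the place of the cycle. The loss of rank then has a second effect: it keeps the monoid of polynomial size. A cyclic group acting on the first coordinate hides this loss from aperiodic monoids.

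Two further ideas come from elsewhere. Place and Zeitoun~\cite{PZ18} shrink transition monoids by inserting tags that name the transitions and that a separator cannot read; the powers of our cyclic group are tags of this kind. Our proof that the construction raises complexity is a variant of the argument behind the lower bounds of~\cite{RT}.

We do not obtain a matching upper bound for membership in $\pv C_n$. We do obtain one for aperiodic pointlike sets, which are the source of the hardness. At the end of the paper, we show that they can be recognized in polynomial space. Consequently, separability of regular languages by a star-free, or first-order definable, language is PSPACE-complete (Theorem~\ref{thm:sep}). The best upper bound previously known to us is exponential time~\cite{PZ16}.

\section{Preliminaries}

General background may be found in \cite{Alm,RS09}. Monoids other than free monoids are finite, and transformations act on the right. The complexity of a monoid does not change when it is regarded as a semigroup, so our results on $\pv C_n$ also apply to the corresponding pseudovarieties of semigroups.

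If a monoid $K$ acts on the left of a monoid $U$ by monoid endomorphisms, then the semidirect product $U*K$ is the set $U\times K$ with multiplication $(u,k)(u',k')=(u\,{}^{k}u',kk')$. The pseudovariety $\pv V*\pv W$ consists of the divisors of such products with $U\in\pv V$ and $K\in\pv W$. If $K$ is a monoid of transformations of a set $Q$, then the wreath product $U\wr(Q,K)$ is the semidirect product $U^Q*K$ given by $({}^kf)(q)=f(qk)$. The operation $*$ on pseudovarieties is associative and $\pv A*\pv A=\pv A$. Hence,
\[
\pv C_i*\pv C_j=\pv C_{i+j}\qquad\text{and}\qquad\pv L*\pv A=\pv L .
\]
We use one consequence of the Fundamental Lemma of Complexity \cite[Chapter~4]{RS09}: if $I$ is an aperiodic ideal of $M$, then $c(M)=c(M/I)$.

The following lemma is the usual description of a semidirect product as a cascade of automata.

\begin{lem}\label{lem:cascade}
Let $Y$ be a finite alphabet and let $\eta\colon Y^*\to M$ be a homomorphism, where $M\in\pv V*\pv G*\pv A$. Then there are $U\in\pv V$, $G\in\pv G$, $T\in\pv A$, and an action of $Y^*$ on $U\times G\times T$ of the form
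\[
(u,h,t)y=\bigl(u\,\alpha(h,t,y),\ h\,\beta(t,y),\ t\,\tau(y)\bigr)\qquad(y\in Y),
\]
such that $(1,1,1)v=(1,1,1)v'$ implies $\eta(v)=\eta(v')$ for all $v,v'\in Y^*$.
\end{lem}

\begin{proof}
The monoid $M$ divides some $U*K$ with $U\in\pv V$ and $K\in\pv G*\pv A$. Lift each $\eta(y)$ to an element $(u_y,k_y)$ of $U*K$. There are $G\in\pv G$, $T\in\pv A$, and a homomorphism $\pi$ from a submonoid $K'$ of some $G*T$ onto $K$. Lift each $k_y$ to an element $(h_y,\tau(y))$ of $K'$. Put $\beta(t,y)={}^th_y$. Put $\alpha(h,t,y)={}^{\pi(h,t)}u_y$ if $(h,t)\in K'$, and $\alpha(h,t,y)=1$ otherwise. If $(1,1,1)v=(u,h,t)$, then $(u,\pi(h,t))$ is the value of $v$ in $U*K$, and this value determines $\eta(v)$.
\end{proof}

Let $R_m$ be the monoid of partial bijections of $\Z_m$ that consists of the translations and the maps of rank at most one. It is the union of a cyclic group and an aperiodic Brandt semigroup; $R_2$ is the semigroup denoted $F_7$ in~\cite{AS}. Every element of $R_m$ is the restriction of a translation to a subset. Therefore, $R_m$ divides the semidirect product of the semilattice of subsets of $\Z_m$ by $\Z_m$, and
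\begin{equation}\label{eq:Rm}
R_m\in\pv{Sl}*\pv{Ab}\subseteq\pv L .
\end{equation}

By an \emph{automaton} $\A=(Q,\Sigma)$ we mean a finite complete deterministic automaton with state set $Q$ and alphabet $\Sigma$. It is \emph{aperiodic} if its transition monoid is. We call a state $p$ \emph{periodic} if there are $w\in\Sigma^+$ and $d\ge2$ such that $pw^d=p\ne pw$. An automaton is aperiodic exactly when it has no periodic state.

\begin{thm}[Cho and Huynh \cite{CH}]\label{thm:CH}
Deciding whether a given automaton is aperiodic is PSPACE-complete. This remains true for minimal automata of regular languages.
\end{thm}

\section{The monoid $\Phi(S)$}\label{sec:Phi}

Fix an automaton $\A=(Q,\Sigma)$ with $Q=\{0,\dots,m-1\}$ and $m\ge2$. We identify $Q$ with the underlying set of $\Z_m$. Let
\[
B=\Z_m\times Q\qquad\text{and}\qquad o=(0,0)\in B .
\]
The first coordinate of a point of $B$ is called its \emph{counter}.

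Let $S$ be a monoid with a generating set $\Gamma$. Consider the alphabet
\[
Y=\{g\}\cup\Sigma\cup\{r_s: s\in\Gamma\cup\{1\}\}.
\]
Its letters act on $S\times B$ by the following partial transformations, where $a\in\Sigma$:
\begin{align*}
(x,i,q)\,g&=(x,i+1,q),\\
(x,i,q)\,a&=(x,0,qa) &&\text{if } i=q,\\
(x,i,q)\,r_s&=(x,0,0) &&\text{if } i=0\text{ and }q=0,\\
(x,i,q)\,r_s&=(xs,0,0) &&\text{if } i=0\text{ and }q\ne0 .
\end{align*}
In all other cases, the action is undefined. We denote by $\Phi(S)$ the monoid generated by these partial transformations; it also depends on $\A$ and $\Gamma$. It has a zero, namely the empty map $r_1gr_1$. The element $g$ generates a subgroup of order $m$, so $\Phi(S)$ is not aperiodic.

Let $v$ be a word over $Y$ or an element of $\Phi(S)$, and let $b\in B$. Either $v$ is undefined on all of $S\times\{b\}$, or there are $s\in S$ and $b'\in B$ such that $(x,b)v=(xs,b')$ for every $x\in S$. In the latter case, we write
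\[
b\tr{v}{s}b'
\]
and speak of a \emph{transition} of $v$ with \emph{label} $s$. We say that $v$ is \emph{collapsing} if it has the following properties:
\begin{enumerate}[label=(\alph*)]
\item all transitions of $v$ end at the same point of $B$;
\item the transitions of $v$ have at most two distinct labels;
\item for each $q\in Q$, there is at most one $i$ such that $v$ has a transition from $(i,q)$.
\end{enumerate}

\begin{lem}\label{lem:form}
Every word over $Y$ that is not of the form $g^i$ or $g^iag^j$, with $a\in\Sigma$, is collapsing. Moreover,
\[
|\Phi(S)|\le 2m^4\,|Y|^2\,|S| .
\]
\end{lem}

\begin{proof}
Let $v$ be such a word. For each state $q$, a letter other than $g$ is defined at only one value of the counter. Applying this to the first such letter of $v$, we obtain~(c).

Suppose that $v=v'r_sv''$, where $v'\in(\{g\}\cup\Sigma)^*$. All transitions of $v'r_s$ end at $o$ and have label $1$ or $s$. The word $v''$ has at most one transition from $o$. This gives (a) and~(b).

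Otherwise, all labels are $1$ and $v$ has a factor $ag^ja'$ with $a,a'\in\Sigma$. A transition of $a$ ends at a point $(0,q)$, and $g^ja'$ is defined at this point only if $q=j$ in $\Z_m$. So, all transitions of $v$ pass through a common point, which gives~(a).

The words with at most one letter other than $g$ represent at most $m^2|Y|$ elements. Every other word has the form $g^iyg^jy'v$ with $y,y'\in Y\setminus\{g\}$. The prefix $g^iyg^jy'$ is collapsing and takes at most $m^2|Y|^2$ values. If the whole word is nonzero, then its value is determined by that of the prefix together with a single transition of $v$, for which there are at most $m^2|S|$ possibilities. Hence, $|\Phi(S)|\le m^2|Y|+1+m^4|Y|^2|S|$, and the stated bound follows.
\end{proof}

The next two lemmas give two decompositions of $\Phi(S)$. The first is valid for every automaton.

\begin{lem}\label{lem:plus1}
We have $c(\Phi(S))\le c(S)+1$.
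\end{lem}

\begin{proof}
Let $K$ be the monoid $\Phi(\{1\})$, viewed as a monoid of partial transformations of $B$. Its non-units form an ideal $I$. By Lemma~\ref{lem:form}, the square of an element of $I$ has rank at most one. Thus, every subgroup of $I$ consists of maps of rank at most one, and is trivial. Since $K/I$ is the group $\Z_m$ with a zero adjoined, we get $c(K)=1$.

Make the elements of $K$ total by adding a sink $\theta$ to $B$. To an element $(f,k)$ of $S\wr(B\cup\{\theta\},K)$ associate the partial transformation of $S\times B$ that sends $(x,b)$ to $(xf(b),bk)$ whenever $bk\ne\theta$. This defines a homomorphism whose image contains the generators of $\Phi(S)$. Hence, $\Phi(S)\in\pv C_{c(S)}*\pv C_1=\pv C_{c(S)+1}$.
\end{proof}

\begin{lem}\label{lem:off}
Let $\Sigma'\subseteq\Sigma$ be such that the automaton $(Q,\Sigma')$ is aperiodic, and let $S'$ be a submonoid of $S$. Let $Z$ be a subset of $\Phi(S)$ each of whose elements is of one of the following kinds:
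\begin{enumerate}[label=(\roman*)]
\item a power $g^i$;
\item a product $g^iag^j$ with $a\in\Sigma'$;
\item a collapsing element whose labels lie in $S'$.
\end{enumerate}
If a pseudovariety $\pv V$ contains $S'$ and $R_m$, then the submonoid generated by $Z$ belongs to $\pv V*\pv A$.
\end{lem}

\begin{proof}
Let $T$ consist of the transition monoid of $(Q,\Sigma')$ together with the constant maps on $Q$. It is an aperiodic monoid, so
\[
E=(S'\times R_m)\wr(Q,T)\in\pv V*\pv A .
\]
To $(f,t)\in E$ associate the partial transformation of $S\times B$ given by
\[
(x,i,q)\mapsto(xs,\,i\varphi,\,qt),\qquad\text{where }f(q)=(s,\varphi),
\]
whenever $i\varphi$ is defined. This is a homomorphism, and it suffices to check that its image contains $Z$.

For $g^i$, take $t=1$ and let $f$ be constant, with value the pair formed by $1$ and the translation by $i$.

Let $y\in Z$ be of kind (ii) or (iii). In the first case, take for $t$ the action of $a$. In the second case, take for $t$ the constant map onto the state at which the transitions of $y$ end, or any constant map if $y=0$. In both cases, for each $q\in Q$, the element $y$ has at most one transition of the form
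\[
(i,q)\tr{y}{s}(j,q'),
\]
and this transition satisfies $q'=qt$ and $s\in S'$. If it exists, let $f(q)=(s,\varphi)$, where $\varphi$ is the map of rank one that sends $i$ to $j$. Otherwise, let $f(q)=(1,0)$. Then $(f,t)$ is mapped to $y$.
\end{proof}

\section{The pseudovariety $\pv V*\pv G*\pv A$}\label{sec:on}

We keep the notation of Section~\ref{sec:Phi}. By Lemma~\ref{lem:off}, if $\A$ is aperiodic, then $\Phi(S)$ needs no group level beyond those needed for $S$ and $R_m$. This section is devoted to the opposite case. Although no periodic behaviour of $\A$ is visible in the subgroups of $\Phi(S)$, such behaviour costs an additional group level.

\begin{thm}\label{thm:on}
Suppose that the state $0$ of $\A$ is periodic. If $\Phi(S)$ belongs to $\pv V*\pv G*\pv A$, then $S$ belongs to $\pv V$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:cascade} to the natural homomorphism $Y^*\to\Phi(S)$. Extend $\tau$ to a homomorphism $Y^*\to T$. Extend $\beta$ to words, so that a word $v$ sends the last two coordinates $(h,t)$ to $(h\,\beta(t,v),t\,\tau(v))$. Then
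\begin{equation}\label{eq:cocycle}
\beta(t,vv')=\beta(t,v)\,\beta(t\,\tau(v),v').
\end{equation}
Let $W$ be the submonoid of $Y^*$ consisting of the words that have a transition from $o$ to $o$. Sending each such word to the label of that transition defines a homomorphism $\lambda\colon W\to S$.

We begin with two words that $T$ does not distinguish. Choose $e\ge1$ such that $t^e=t^{e+1}$ for every $t\in T$. For $q\in Q$ and $a\in\Sigma$, put $[q,a]=g^{em+q}a$. Then
\[
(0,q)\tr{[q,a]}{1}(0,qa),
\]
while $\tau([q,a])=\tau(g)^e\tau(a)$ does not depend on $q$. For a word $v=a_1\cdots a_j$ over $\Sigma$, put
\[
[q,v]=[q,a_1]\,[qa_1,a_2]\cdots[qa_1\cdots a_{j-1},a_j].
\]
This word takes $(0,q)$ to $(0,qv)$ with label $1$. Moreover, $\tau([q,v])=\tau'(v)$ for a homomorphism $\tau'\colon\Sigma^*\to T$ that does not depend on $q$.

Choose $w\in\Sigma^+$ and $d\ge2$ with $0w^d=0\ne0w$, and let
\[
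u_0=[0,w^{ed}],\qquad u_1=[0,w^{ed+1}].
\]
By the choice of $e$, we have $\tau(u_0)=\tau(u_1)$. The word $u_0$ takes $o$ to $o$, and $u_1$ takes $o$ to $(0,0w)$, both with label $1$. So, for every $s\in\Gamma\cup\{1\}$, the words $u_0r_s$ and $u_1r_s$ lie in $W$ and
\begin{equation}\label{eq:labels}
\lambda(u_0r_s)=1,\qquad\lambda(u_1r_s)=s .
\end{equation}

Next, we fix a base point in the cascade. Let $I=\lambda^{-1}(1)$. Choose $z\in I$ such that $t_0=\tau(z)$ is an idempotent in the minimum ideal of the monoid $\tau(I)$. Then $t_0\,\tau(I)\,t_0$ is a group, so aperiodicity gives
\begin{equation}\label{eq:kernel}
t_0\,\tau(v)\,t_0=t_0\qquad(v\in I).
\end{equation}
Let
\[
P=\{v\in W: t_0\,\tau(v)=t_0\text{ and }\beta(t_0,v)=1\}.
\]
By \eqref{eq:cocycle}, this is a submonoid of $W$.

We claim that $\lambda(P)=S$. For $i\in\{0,1\}$ and $s\in\Gamma\cup\{1\}$, let $v_{i,s}=u_ir_sz\in W$. Since $\tau(u_0)=\tau(u_1)$ and $u_0r_s\in I$, we obtain from \eqref{eq:kernel} that $t_0\,\tau(v_{i,s})=t_0$. Using $\tau(u_0)=\tau(u_1)$ once more, we obtain from \eqref{eq:cocycle} that
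\[
\beta(t_0,v_{i,s})=h_ik_s,\quad\text{where }h_i=\beta(t_0,u_i)\text{ and }k_s=\beta(t_0\,\tau(u_0),r_sz).
\]
Given $s\in\Gamma$, consider the word
\[
v=v_{1,s}\;v_{0,s}^{\,|G|-1}\;v_{0,1}\;v_{1,1}^{\,|G|-1}.
\]
Each of its factors $v_{i,s'}$ fixes $t_0$. Therefore, $v$ fixes $t_0$ and
\[
\beta(t_0,v)=(h_1k_s)(h_0k_s)^{-1}(h_0k_1)(h_1k_1)^{-1}=1 .
\]
Thus, $v\in P$. By \eqref{eq:labels}, the first factor of $v$ has label $s$ and all the others have label $1$, so $\lambda(v)=s$. As $\Gamma$ generates $S$, the claim holds.

Finally, write $(1,1,1)z=(\bar u,\bar h,t_0)$. Every $v\in P$ fixes $(\bar h,t_0)$, so there is a homomorphism $\mu\colon P\to U$ such that
\[
(u,\bar h,t_0)v=(u\,\mu(v),\bar h,t_0)\qquad(u\in U,\ v\in P).
\]
If $\mu(v)=\mu(v')$, then $(1,1,1)zv=(1,1,1)zv'$. By Lemma~\ref{lem:cascade}, the words $zv$ and $zv'$ are then equal in $\Phi(S)$. Comparing their transitions from $o$ yields $\lambda(v)=\lambda(v')$. Hence, $S=\lambda(P)$ is a homomorphic image of the submonoid $\mu(P)$ of $U$, and $S\in\pv V$.
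\end{proof}

\begin{cor}\label{cor:on}
If the state $0$ of $\A$ is periodic, then $c(\Phi(S))=c(S)+1$.
\end{cor}

\begin{proof}
Let $j=c(\Phi(S))$. Since $\Phi(S)$ is not aperiodic, we have $j\ge1$ and $\Phi(S)\in\pv C_{j-1}*\pv G*\pv A$. Theorem~\ref{thm:on} gives $c(S)\le j-1$, and Lemma~\ref{lem:plus1} gives the reverse inequality.
\end{proof}

\section{The pseudovarieties $\pv C_n$}

We now iterate the construction with a fixed automaton $\A$. Let $M_0(\A)$ be the trivial monoid, with the empty generating set, and let
\[
M_{j+1}(\A)=\Phi(M_j(\A)).
\]
As generating set of $M_{j+1}(\A)$ we take the image of the alphabet $Y$ used in its definition. Put $N=m+|\Sigma|+2$.

\begin{prop}\label{prop:tower}
The following statements hold for every $n\ge1$.
\begin{enumerate}
\item We have $1\le c(M_n(\A))\le n$.
\item If the state $0$ is periodic, then $c(M_n(\A))=n$.
\item If $\A$ is aperiodic, then $M_n(\A)\in\pv L$.
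\item The monoid $M_n(\A)$ has at most $(2n^2N^6)^n$ elements, and its multiplication table can be computed in time $(nN)^{O(n)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Statements (1) and (2) follow by induction from Lemma~\ref{lem:plus1} and Corollary~\ref{cor:on}.

Suppose that $\A$ is aperiodic and $M_j(\A)\in\pv L$. In view of \eqref{eq:Rm}, we may apply Lemma~\ref{lem:off} with $\Sigma'=\Sigma$, $S'=M_j(\A)$, $\pv V=\pv L$, and $Z$ the image of $Y$. This gives $M_{j+1}(\A)\in\pv L*\pv A=\pv L$, which proves~(3).

At each step, the size of $Y$ increases by at most $|\Sigma|+2$. So, all the alphabets involved have at most $nN$ letters, and the bound on the size follows from Lemma~\ref{lem:form}. An element of $\Phi(S)$ may be stored as the list of its at most $m^2$ transitions, and two such lists are multiplied using the table of $S$. Closing the generators under multiplication produces the table of $\Phi(S)$ in time polynomial in $m$, $|Y|$, $|S|$ and $|\Phi(S)|$. This proves~(4).
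\end{proof}

\begin{thm}\label{thm:hard}
Given an automaton $\A$ and an integer $n\ge2$, one can compute in time $(nN)^{O(n)}$ the multiplication table of a monoid $M$ such that:
\begin{enumerate}
\item if $\A$ is aperiodic, then $M\in\pv L$ and $c(M)=1$;
\item if $\A$ is not aperiodic, then $c(M)=n$.
\end{enumerate}
Consequently, membership in a pseudovariety $\pv V$ is PSPACE-hard whenever $\pv L\subseteq\pv V\subseteq\pv C_j$ for some $j$. In particular, membership in $\pv C_j$ is PSPACE-hard for every $j\ge1$.
\end{thm}

\begin{proof}
Adding a state fixed by all letters if necessary, we may assume that $m\ge2$. For each $p\in Q$, let $\A^{(p)}$ be obtained from $\A$ by renumbering the states so that $p$ becomes $0$. Each monoid $M_n(\A^{(p)})$ has a zero. Let $M$ be the submonoid of
\[
\prod_{p\in Q}M_n(\A^{(p)})
\]
formed by the identity element and the tuples with at most one nonzero component. It has at most $1+m(2n^2N^6)^n$ elements, and its table can be computed within the stated time.

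The monoid $M$ projects onto every factor. So, it belongs to a pseudovariety if and only if all the factors do. If $\A$ is not aperiodic, then the state $0$ of some $\A^{(p)}$ is periodic. Statements (1) and (2) now follow from Proposition~\ref{prop:tower}.

For the last assertions, take $n=j+2$. The construction then runs in polynomial time, and $M\in\pv V$ if and only if $\A$ is aperiodic. It remains to invoke Theorem~\ref{thm:CH}.
\end{proof}

We say that an algorithm \emph{approximates complexity within $\rho$} if, given the table of a nontrivial monoid $M$, it returns a number between $c(M)$ and $\rho\cdot c(M)$. Logarithms are taken in base $2$.

\begin{cor}\label{cor:approx}
If a polynomial-time algorithm approximates complexity within a constant, then $\mathrm P=\mathrm{PSPACE}$. If a polynomial-time algorithm approximates complexity within $(\log|M|)^{1-\varepsilon}$, where $0<\varepsilon<1$, then every problem in PSPACE can be solved in quasi-polynomial time.
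\end{cor}

\begin{proof}
Run the algorithm on the monoid $M$ of Theorem~\ref{thm:hard}. The output is at most $\rho$ if $\A$ is aperiodic and at least $n$ otherwise. So, it decides aperiodicity provided that $n>\rho$. If $\rho$ is constant, we take $n$ constant.

In the second case, fix an integer $d\ge1/\varepsilon$ and take $n=\lceil\log N\rceil^d$. Then $\log|M|=O(n\log N)=O(n^{1+\varepsilon})$. Hence, $\rho=O(n^{1-\varepsilon^2})$, which is less than $n$ for large $N$. The total running time is $2^{(\log N)^{O(1)}}$.
\end{proof}

To study rank, we return to a cycle that needs all of its letters, as in~\cite{AS}. For $l\ge2$, let $\A_l$ be the automaton with states $0,\dots,2l$, letters $a_0,\dots,a_{l-1}$, and transitions
\[
qa_i=
\begin{cases}
(q+1)\bmod 2l &\text{if } q<2l\text{ and }q\equiv i\pmod l,\\
2l &\text{otherwise.}
\end{cases}
\]
It consists of a cycle labelled $(a_0\cdots a_{l-1})^2$ and the sink $2l$. The word $a_0\cdots a_{l-1}$ exchanges $0$ and $l$, so the state $0$ is periodic. If any letter is deleted, then every word of length $2l$ sends all states to the sink, so the remaining automaton is aperiodic.

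\begin{thm}\label{thm:rank}
For all $k,n\ge1$, there is a monoid of complexity $n$ whose $k$-generated submonoids belong to $\pv L$, and so have complexity at most~$1$. Consequently, a pseudovariety $\pv V$ such that $\pv L\subseteq\pv V\subseteq\pv C_j$ for some $j$ has infinite rank and has no finite basis of pseudoidentities.
\end{thm}

\begin{proof}
Let $l=2^nk+1$ and $M_j=M_j(\A_l)$. By Proposition~\ref{prop:tower}, we have $c(M_n)=n$. We show by induction on $j$ that every submonoid of $M_j$ generated by fewer than $l/2^j$ elements lies in $\pv L$. The case $j=n$ is the first assertion of the theorem.

The case $j=0$ is trivial. Let $Z\subseteq M_{j+1}=\Phi(M_j)$ have fewer than $l/2^{j+1}$ elements. By Lemma~\ref{lem:form}, we may express each element of $Z$ as a power of $g$, as a product $g^iag^{i'}$, or as a collapsing element. Let $\Sigma'$ be the set of letters $a$ that occur in the expressions of the second kind. As $|\Sigma'|<l$, the automaton $(Q,\Sigma')$ is aperiodic. Let $S'$ be the submonoid of $M_j$ generated by the labels of the collapsing elements of $Z$. There are at most $2|Z|<l/2^j$ such labels, so $S'\in\pv L$ by the induction hypothesis. By Lemma~\ref{lem:off} and \eqref{eq:Rm}, the submonoid generated by $Z$ lies in $\pv L*\pv A=\pv L$.

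For the second assertion, take $n=j+1$.
\end{proof}

\section{The pseudovarieties $\pv{gC}_n$}

The \emph{global} $\pv{gV}$ of a pseudovariety $\pv V$ consists of the finite categories that divide a member of $\pv V$ \cite{Til87}. We need only two consequences of the definition of division.

First, a finite category belongs to $\pv{gV}$ if it admits a faithful functor into a monoid of $\pv V$. Second, suppose that $D\in\pv{gV}$ is generated by the edges of a finite graph. Then the edges can be given values in a monoid $K\in\pv V$ in such a way that coterminal paths with the same value in $K$ are equal in~$D$.

A pseudovariety of categories has \emph{finite vertex rank} if it is defined by pseudoidentities over graphs with a bounded number of vertices; see~\cite{AW}. If $k$ is such a bound, then a category belongs to the pseudovariety as soon as its full subcategories with at most $k$ objects do. Locality of $\pv V$ is the case $k=1$ for $\pv{gV}$.

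\begin{thm}\label{thm:vertex}
For every $n\ge1$, the pseudovariety $\pv{gC}_n$ has infinite vertex rank.
\end{thm}

\begin{proof}
Let $l\ge2$, let $S$ be a monoid of complexity $n$, and form $\Phi(S)$ using the automaton $\A_l$. Let $H$ be the graph with vertex set $\Z_l$ and the following edges:
\begin{itemize}
\item a loop named $g$ at every vertex;
\item an edge named $a_i$ from $i$ to $i+1$, for each $i$;
\item a loop named $r_s$ at the vertex $0$, for each $s\in\Gamma\cup\{1\}$.
\end{itemize}
Let $D$ be the category with object set $\Z_l$ whose arrows from $i$ to $j$ are the elements of $\Phi(S)$ spelled by the paths from $i$ to $j$. It suffices to show that $D\notin\pv{gC}_n$, while every proper full subcategory of $D$ lies in $\pv{gC}_n$.

Consider a full subcategory that omits the object $i$. A path spelling $g^ja_ig^{j'}$ starts at $i$. So, by Lemma~\ref{lem:form}, every arrow of the subcategory is of one of the kinds listed in Lemma~\ref{lem:off}, with $\Sigma'=\Sigma\setminus\{a_i\}$ and $S'=S$. Since $S$ and $R_m$ belong to $\pv C_n$, these arrows generate a submonoid of $\Phi(S)$ that lies in $\pv C_n*\pv A=\pv C_n$. The inclusion into this submonoid is a faithful functor.

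Suppose now that $D\in\pv{gC}_n$, and give the edges of $H$ values in a monoid $K\in\pv C_{n-1}*\pv G*\pv A$ as above. Apply Lemma~\ref{lem:cascade} to $K$, with the edge set of $H$ as alphabet. We obtain a cascade, with $U\in\pv C_{n-1}$, in which coterminal paths that lead from $(1,1,1)$ to the same state spell the same element of $\Phi(S)$.

We follow the proof of Theorem~\ref{thm:on} for this cascade, with $w=a_0\cdots a_{l-1}$, admitting into $W$ only closed paths at the vertex $0$. In $[q,a_i]$, we read $g$ as the loop at the vertex $i$. The element $\tau([q,a_i])$ still does not depend on $q$. The words $u_0$, $u_1$ and $r_s$ are closed paths at $0$, and hence so are $z$ and all members of $P$. The separating property of the cascade is used only for $zv$ and $zv'$ with $v,v'\in P$, and these paths are coterminal. So, the proof shows that $S$ divides $U$. This contradicts $c(S)=n$.
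\end{proof}

\section{The pseudovariety $\pv A$}

A subset $Z$ of a monoid $M$ is \emph{aperiodic pointlike} if, for every relational morphism from $M$ to an aperiodic monoid, some element is related to all members of $Z$. The words $u_0$ and $u_1$ of Section~\ref{sec:on} witness that a pair of elements of $\Phi(S)$ is aperiodic pointlike. One might hope to obtain harder instances from more intricate pointlike sets. In this section, we show that recognizing such sets never takes more than polynomial space.

Let $X$ be either a subset of a monoid or a binary relation on a finite set, and let $X^\omega$ be its idempotent power. Put
\[
X^\sharp=\bigcup_{i\ge0}X^{\omega+i}.
\]
Equivalently, $X^\sharp=\bigcup_{i\ge j}X^i$ for all sufficiently large $j$. Hence, $X^\sharp$ is idempotent and $X^\omega X^\sharp=X^\sharp X^\omega=X^\sharp$. Recall that idempotents are ordered by $f\le e$ if $ef=fe=f$. We rely on three known results.

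\begin{enumerate}[label=(\Roman*)]
\item (Henckell \cite{Hen}.) A subset of $M$ is aperiodic pointlike if and only if it is contained in a member of $\mathcal P$, where $\mathcal P$ is the least submonoid of the power monoid of $M$ that contains the singletons and is closed under $X\mapsto X^\sharp$.
\item (Almeida \cite{Alm99}.) Let $\eta\colon\Sigma^*\to M$ be an onto homomorphism and let $P_1,P_2\subseteq M$. Some star-free language contains $\eta^{-1}(P_1)$ and is disjoint from $\eta^{-1}(P_2)$ if and only if no set $\{s_1,s_2\}$ with $s_1\in P_1$ and $s_2\in P_2$ is aperiodic pointlike.
\item (Jecker \cite{Jec}.) In the monoid of binary relations on a set with $n$ elements, a chain of idempotents has at most $(n^2+n+2)/2$ members.
\end{enumerate}

Let $\mathcal R$ be a set of binary relations on a set with $n$ elements. Let $\mathcal R_0$ be the monoid generated by $\mathcal R$. Let $\mathcal R_{d+1}$ be the monoid generated by $\mathcal R$ and the relations $X^\sharp$ with $X\in\mathcal R_d$. These monoids form an increasing chain. Their union $\overline{\mathcal R}$ is the least monoid that contains $\mathcal R$ and is closed under $X\mapsto X^\sharp$.

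\begin{lem}\label{lem:depth}
We have $\overline{\mathcal R}=\mathcal R_\Delta$, where $\Delta=(n^2+n+2)/2$.
\end{lem}

\begin{proof}
Green's order $\le_\J$ is taken in the monoid of all binary relations. We show by induction on $d\ge1$ that, for every $X\in\mathcal R_d\setminus\mathcal R_{d-1}$, there are idempotents
\[
E_1>_\J E_2>_\J\dots>_\J E_d\ge_\J X .
\]
Write $X$ as a product of generators of $\mathcal R_d$. One of the factors lies outside $\mathcal R_{d-1}$, and it must be of the form $V^\sharp$ with $V\in\mathcal R_{d-1}$. Put $E_d=V^\sharp$. Since $V^\omega\in\mathcal R_{d-1}$, we have $V^\sharp\ne V^\omega$, so $V^\sharp<V^\omega$. In a finite monoid, distinct comparable idempotents are not $\J$-equivalent. Therefore,
\[
X\le_\J E_d<_\J V^\omega\le_\J V .
\]
This settles the case $d=1$. If $d\ge2$, then $V\notin\mathcal R_{d-2}$, for otherwise $V^\sharp\in\mathcal R_{d-1}$. The induction hypothesis applied to $V$ then provides $E_1,\dots,E_{d-1}$.

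Such a sequence yields a chain $F_1>\dots>F_d$ of idempotents with $F_i\mathrel{\J}E_i$. Indeed, take $F_1=E_1$. Having defined $F_i$, write $E_{i+1}=CF_iC'$ and put $F_{i+1}=F_iC'E_{i+1}CF_i$. This is an idempotent below $F_i$, and $CF_{i+1}C'=E_{i+1}$. By (III), we conclude that $d\le\Delta$.
\end{proof}

\begin{lem}\label{lem:space}
There is a nondeterministic algorithm, running in polynomial space, whose possible outputs on input $\mathcal R$ are exactly the members of $\overline{\mathcal R}$.
\end{lem}

\begin{proof}
The relations $\bigcup_{i\ge j}X^i$ decrease with $j$, and each is obtained from the preceding one by multiplying by $X$. So, they are constant for $j\ge n^2$. Hence, $X^\sharp$ is the product of $X^{n^2}$ and the reflexive transitive closure of $X$, and it can be computed in polynomial time.

Define a procedure of level $d$ as follows. It stores one relation, initially the identity, and repeatedly chooses one of three actions:
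\begin{itemize}
\item multiply the stored relation by a member of $\mathcal R$;
\item if $d>0$, call the procedure of level $d-1$ and multiply the stored relation by $X^\sharp$, where $X$ is the value returned;
\item return the stored relation.
\end{itemize}
The possible return values are exactly the members of $\mathcal R_d$. By Lemma~\ref{lem:depth}, the procedure of level $\Delta$ is as required. Its stack holds at most $\Delta+1$ relations at any time.
\end{proof}

\begin{thm}\label{thm:sep}
Whether a given subset of a monoid is aperiodic pointlike can be decided in polynomial space from the multiplication table. Deciding whether two regular languages, given by nondeterministic automata, can be separated by a star-free language is PSPACE-complete.
\end{thm}

\begin{proof}
Let $M$ be a monoid of binary relations generated by a set $\mathcal R$. Sending a subset of $M$ to the union of its members defines a homomorphism from the power monoid of $M$ to the monoid of binary relations. This homomorphism preserves unions, so it commutes with $X\mapsto X^\sharp$. Therefore, it maps the monoid $\mathcal P$ of (I) onto $\overline{\mathcal R}$.

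For the first assertion, use the right regular representation of $M$ and take $\mathcal R=M$. By (I), a subset $Z$ is aperiodic pointlike if and only if some member of $\overline{\mathcal R}$ contains $\{1\}\times Z$.

For the second, let $M$ be the transition monoid of the disjoint union of the two automata, and let $\mathcal R$ be the set of transition relations of the letters. Let $I_1,I_2$ be the sets of initial states and $T_1,T_2$ the sets of terminal states. By (I) and (II), the two languages cannot be separated if and only if some member of $\overline{\mathcal R}$ meets both $I_1\times T_1$ and $I_2\times T_2$.

By Lemma~\ref{lem:space} and Savitch's theorem, both conditions can be tested in polynomial space. Finally, a regular language can be separated from its complement if and only if it is star-free. By Sch\"utzenberger's theorem, this happens if and only if its minimal automaton is aperiodic. So, separation is PSPACE-hard by Theorem~\ref{thm:CH}.
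\end{proof}

Theorems~\ref{thm:hard} and~\ref{thm:sep} suggest the following question.

\begin{opm}
Does the membership problem of $\pv C_1$, or more generally of each $\pv C_n$, belong to PSPACE?
\end{opm}

\end{document}
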